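\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{terminology}[theorem]{Terminology}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}
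\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ini}{in}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Zp}{\hat{\Z}^{(p)}}
\newcommand{\pit}{\pi_1^{\mathrm{t},D}}
\newcommand{\piet}{\pi^{D}_{1,\mathrm{\acute{e}t}}}
\newcommand{\Rev}{\mathsf{Rev}^D(X^\circ)}

\begin{document}
\title{Abhyankar's lemma for $F$-pure pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the spectrum of an $F$-finite strictly local normal domain and let $D$ be a reduced divisor such that $(X,D)$ is $F$-pure. We prove that the inertia groups along $D$ generate an abelian subgroup of the tame fundamental group. Its number of generators is at most the codimension of the minimal center of $F$-purity. In other words, every tame cover is of Kummer type over a quasi-\'etale cover. This contains both Abhyankar's lemma for normal crossings divisors in positive characteristic and the exact sequence of Carvajal-Rojas and St\"abler for purely $F$-regular prime divisors. We compute the inertia subgroup when $X$ is strongly $F$-regular, and we prove the analog for log canonical pairs over the complex numbers.
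\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In \cite{CS23}, Carvajal-Rojas and St\"abler described the covers of a purely $F$-regular pair that are tamely ramified over its prime divisor. They view this as a partial generalization of Abhyankar's lemma. It is partial because the divisor has to be irreducible and normal, so that even two lines crossing in the plane are left out. Here we prove the lemma for all $F$-pure pairs. Our setting is the following.

\begin{setup}\label{setup}
Let $(R,\m,\Bbbk,K)$ be a strictly local normal domain of dimension at least $2$ that contains a field of characteristic $p\geq 0$. Put $X=\Spec R$ and $X^\circ=X\smallsetminus Z$, where $Z$ is closed of codimension at least $2$. Let $D\neq 0$ be a reduced divisor on $X$ and put $U=X^\circ\smallsetminus D$. Let $\Rev$ be the Galois category of normal finite covers that are \'etale over $U$ and tamely ramified over the generic points of $D$ \cite{GM71}, and let $\pit(X^\circ)$ be its fundamental group. The covers that are also \'etale over the generic points of $D$ are classified by a quotient $\piet(X^\circ)$. We call
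\[
I^D(X^\circ)=\ker\bigl(\pit(X^\circ)\to\piet(X^\circ)\bigr)
\]
the \emph{inertia subgroup}.
\end{setup}

\begin{terminology}
If $p>0$, the pair $(X,D)$ is \emph{$F$-pure} if $R$ has a Frobenius splitting compatible with $D$. We then write $h(X,D)$ for the codimension of its minimal center of $F$-purity, so that $1\leq h(X,D)\leq\dim X$. The purely $F$-regular pairs of \cite{CS23} are the $F$-pure pairs with $h(X,D)=1$. See Section~\ref{sec.prelim}.
\end{terminology}

Our main result is the following.

\begin{theoremA}[Section~\ref{sec.main}]
Work in Setup~\ref{setup}. Suppose that $p>0$ and that $(X,D)$ is $F$-pure, and put $h=h(X,D)$. Then $I^D(X^\circ)$ is abelian, and there is an exact sequence of topological groups
\[
\bigl(\Zp\bigr)^{h}\to\pit(X^\circ)\to\piet(X^\circ)\to 1 .
\]
Moreover, every Galois cover $Y\to X$ in $\Rev$ factors as $Y\to Y'\to X$, where:
\begin{enumerate}
\item $Y'\to X$ is Galois and quasi-\'etale;
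\item $Y\to Y'$ is abelian and is obtained by extracting roots, of order prime to $p$, of at most $h$ rational functions;
\item exactly one prime divisor of $Y$ lies over each component of the preimage of $D$ in $Y'$.
\end{enumerate}
\end{theoremA}

There is no further hypothesis. The scheme $X$ need not be $F$-regular or $\Q$-Gorenstein, and the components of $D$ need not be normal or $\Q$-Cartier. The number $h$ cannot be lowered, as normal crossings divisors show. For $h=1$ we recover the exact sequence of \cite[Theorem B]{CS23}.

The proof in \cite{CS23} shows that only one prime lies over $D$. This is false for general $F$-pure pairs, and we argue differently. An inertia element along a divisor $Q_1$ acts by scalars on the graded pieces of the $Q_1$-adic filtration. Hence it cannot change the initial ideal of another divisor $Q_2$ over $D$. A Frobenius splitting shows that $Q_2$ is determined by this initial ideal. So the element preserves $Q_2$, and therefore it commutes with the inertia along $Q_2$. The bound $h$ comes from filtering by all divisors over $D$ at once.

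When $X$ is strongly $F$-regular, we can compute the inertia subgroup.

\begin{theoremB}[Section~\ref{sec.SFR}]
In the situation of Theorem A, suppose that $R$ is strongly $F$-regular. Then $\piet(X^\circ)$ is finite, of order prime to $p$ and at most $1/s(R)$. Let $\tilde X\to X$ be the corresponding cover, and let $\tilde D$ and $\tilde U$ be the preimages of $D$ and $U$. There is a short exact sequence
\[
1\to\bigl(\Zp\bigr)^{\rho}\times T\to\pit(X^\circ)\to\piet(X^\circ)\to 1 .
\]
Here $\rho$ is the rank of the group of principal divisors supported on $\tilde D$, and $T$ is the prime-to-$p$ torsion subgroup of $\Pic\tilde U$, which is finite.
\end{theoremB}

\begin{remark}
For a purely $F$-regular pair $(X,P)$, it follows that the inertia subgroup is $\Zp$ if $P$ is torsion in $\Cl X$ and is finite cyclic otherwise (Corollary~\ref{cor.prime}). In \cite{CS23}, torsion of order divisible by $p$ is not treated, and finiteness in the nontorsion case is conditional on finite generation of the class group.
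\end{remark}

In characteristic zero, log canonical pairs take the place of the purely log terminal pairs in \cite[Theorem C]{CS23}.

\begin{theoremC}[Section~\ref{sec.zero}]
Let $(V,\Delta)$ be a complex log canonical pair and let $x\in V$ be a closed point. Work in Setup~\ref{setup} with $R=\mathcal O^{\mathrm{sh}}_{V,x}$, and suppose that $D$ is contained in the pullback of $\lfloor\Delta\rfloor$. Let $h$ be the codimension of the minimal log canonical center through $x$. Then the conclusions of Theorem A hold with $\hat\Z$ in place of $\Zp$. If $V$ is of KLT type at $x$, then $\piet(X^\circ)$ is finite and $I^D(X^\circ)\cong\hat\Z^{\rho}\times T$, where $\rho$ and the finite group $T$ are as in Theorem B.
\end{theoremC}

\subsection{Abhyankar's lemma}
The classical lemma \cite[\S2.3]{GM71} concerns a regular $X$ and a divisor $D=\Div(f_1\cdots f_r)$ with normal crossings. It says that every connected tame cover is dominated by $R[f_1^{1/n},\dots,f_r^{1/n}]$ for some $n$. By Theorem B, the same holds whenever $R/(f_1\cdots f_r)$ is $F$-pure (Corollary~\ref{cor.regular}). In \cite[Theorem D]{CS23} this is proved when $r=1$ and $R/(f_1)$ is strongly $F$-regular.

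If the ramification is bounded, less than $F$-purity suffices for the inertia groups to commute.

\begin{theoremD}[Section~\ref{sec.main}]
Work in Setup~\ref{setup} with $p>0$. Let $Y\to X$ be a Galois cover in $\Rev$ whose ramification indices along $D$ are at most $n$. If $(X,cD)$ is $F$-pure for some $c>1-\frac{1}{3n}$, then the inertia groups along $D$ generate an abelian group.
\end{theoremD}

For $n=2$ the threshold is $5/6$, and the cusp shows that it is sharp (Example~\ref{ex.cusp}). We do not know the sharp threshold for $n>2$.

\subsection{Earlier work}
The closest predecessor of this paper is \cite{CS23}. Carvajal-Rojas and Fayolle \cite{CF23} went on to study how arbitrary centers of $F$-purity behave under finite covers. On a smooth ambient space, commutativity is classical for divisors with normal crossings in codimension one: see Fulton \cite{Ful80} for plane curves and L\^e--Saito \cite{LS84} for complex germs. On a singular $X$ such a condition does not suffice (Example~\ref{ex.planes}).

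For complex KLT singularities, the Jordan property of Braun, Filipazzi, Moraga and Svaldi \cite{BFMS22} provides an abelian subgroup of bounded index, and Moraga \cite{Mor21} bounds its rank by the regularity. See also \cite{GLM23} for projective pairs. Theorem C shows that the whole inertia subgroup is abelian. It also applies to log canonical singularities, whose local fundamental groups can be free of any rank \cite{FM23}.

Several ideas are borrowed. We lift splittings to tame covers as in \cite{ST14,CS23}. Our use of initial ideals is in the spirit of Knutson's work on Gr\"obner degenerations of compatibly split ideals \cite{Knu09}. The finiteness of $T$ adapts the counting of divisorial summands by Polstra \cite{Pol22} and Martin \cite{Mar22}. Theorem C rests on Koll\'ar's $\PP^1$-links \cite{Kol11}, which Moraga \cite{Mor21} used in a similar way for actions on dual complexes.

\begin{convention}
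Local rings are noetherian. In characteristic $p>0$ they are $F$-finite, hence excellent, and $q$ denotes a power $p^e$ with $e>0$. We write $\Zp$ for the prime-to-$p$ completion of $\Z$. A cover of $X^\circ$ is identified with the normalization of $X$ in it.
\end{convention}

\section{Preliminaries on $F$-pure pairs}\label{sec.prelim}

In this section $p>0$ and $(S,\n)$ is a normal local domain. For a prime divisor $Q=V(\q)$, we write $v_Q$ for its valuation and $\q^{(t)}=\{g\in S\mid v_Q(g)\geq t\}$.

\subsection{Splittings and their divisors}
An additive map $\psi\colon S\to S$ is \emph{$q^{-1}$-linear} if $\psi(a^qb)=a\psi(b)$ for all $a,b$. It is a \emph{splitting} if $\psi(1)=1$, and then $\psi(g^q)=g$ for all $g$.

A nonzero $\psi$ determines an effective $\Q$-divisor $\Delta_\psi$ as follows \cite{Sch09}. Let $\pi$ be a uniformizer of $S_\q$. The $q^{-1}$-linear maps of $S_\q$ have a generator $\Phi$, which satisfies $\Phi(\pi^bS_\q)=\pi^{\lfloor b/q\rfloor}S_\q$. If $\psi=\Phi(a\cdot-)$, then the coefficient of $Q$ in $\Delta_\psi$ is $v_Q(a)/(q-1)$. The iterates of $\psi$ have the same divisor as $\psi$.

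A pair $(S,\Delta)$ is (sharply) \emph{$F$-pure} if $\Delta_\psi\geq\Delta$ for some splitting $\psi$. If $(S,\Delta)$ is $F$-pure, then there is a largest proper ideal preserved by all maps $\psi$ with $\Delta_\psi\geq\Delta$. It is prime and is called the \emph{splitting prime}, and it cuts out the minimal center of $F$-purity; see \cite[\S2.1]{CS23}. Thus $h(X,D)$ is the height of the splitting prime of $(R,D)$.

\begin{lemma}\label{lem.val}
If $\Delta_\psi\geq(1-\varepsilon)Q$, then $q\cdot v_Q(\psi(g))\geq v_Q(g)-(q-1)\varepsilon$ for all $g\in S$.
\end{lemma}
\begin{proof}
With the notation above, $v_Q(a)\geq(q-1)(1-\varepsilon)$ and
\[
v_Q(\psi(g))\geq\Bigl\lfloor\frac{v_Q(g)+v_Q(a)}{q}\Bigr\rfloor\geq\frac{v_Q(g)+v_Q(a)-(q-1)}{q}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.chevalley}
For every $j$, we have $\q^{(t)}\subset\n^j$ for all $t\gg0$.
\end{lemma}
\begin{proof}
The completion $\hat S$ is a domain, because $S$ is excellent and normal. If $\hat\q$ is a minimal prime of $\q\hat S$, then $\q^{(t)}\subset\hat\q^{(t)}$ and $\bigcap_t\hat\q^{(t)}=0$. Apply Chevalley's lemma \cite[Ch.~VIII, Theorem 13]{ZS60}.
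\end{proof}

\subsection{Tame inertia}
Suppose that $S\supset\bar{\mathbb F}_p$, and let $G$ be a finite group of $\bar{\mathbb F}_p$-algebra automorphisms of $S$. The \emph{inertia group} $I_Q\subset G$ consists of the elements that preserve $\q$ and act trivially on $S/\q$.

\begin{lemma}\label{lem.inertia}
Suppose that $p\nmid|I_Q|$. There is an injective character $\theta_Q\colon I_Q\to\bar{\mathbb F}_p^\times$ such that
\[
\sigma g-\theta_Q(\sigma)^tg\in\q^{(t+1)}\qquad\text{for all }\sigma\in I_Q,\ t\geq0,\ g\in\q^{(t)}.
\]
Every $\tau\in G$ that preserves $Q$ centralizes $I_Q$.
\end{lemma}
\begin{proof}
Let $\theta_Q(\sigma)$ be the residue of $\sigma\pi/\pi$. It is a root of unity and does not depend on $\pi$, and the displayed formula follows by writing $g\in\pi^tS_\q$. If $\theta_Q(\sigma)=1$, then $\sigma$ acts unipotently on every $S_\q/\pi^tS_\q$. As its order is prime to $p$, it is the identity. Finally, $\tau$ normalizes $I_Q$ and $\theta_Q(\tau\sigma\tau^{-1})=\tau(\theta_Q(\sigma))=\theta_Q(\sigma)$.
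\end{proof}

\begin{proposition}[{cf.\ \cite[\S4.2]{CS23}}]\label{prop.lift}
Work in Setup~\ref{setup} with $p>0$. Let $f\colon\Spec S\to X$ be a connected cover in $\Rev$ with ramification indices at most $n$, and put $E=f^{-1}(D)_{\mathrm{red}}$. Let $1-1/n\leq c\leq1$. Every $q^{-1}$-linear map $\phi$ of $R$ with $\Delta_\phi\geq cD$ extends to a $q^{-1}$-linear map $\psi$ of $S$ with $\Delta_\psi\geq\bigl(1-n(1-c)\bigr)E$. If $\phi$ is a splitting, then so is $\psi$.
\end{proposition}
\begin{proof}
By \cite[Theorem 5.7]{ST14}, $\phi$ extends to $S$ if and only if $f^*\Delta_\phi-\Ram\geq0$, and this is then the divisor of the extension. Let $Q_i$ be the components of $E$ and $e_i$ their ramification indices. By tameness, $\Ram=\sum(e_i-1)Q_i$. Hence $f^*\Delta_\phi-\Ram\geq\sum\bigl(1-e_i(1-c)\bigr)Q_i$. Lastly, $\psi(1)=\phi(1)$.
\end{proof}

\section{Digression on finite groups acting on $F$-pure pairs}\label{sec.groups}

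This section contains the two main steps of the proof. Neither requires a henselian ring or an equivariant splitting.

\begin{setup}\label{setup.group}
Let $(S,\n)$ be a normal local domain containing $\bar{\mathbb F}_p$, and let $G$ be a finite group of $\bar{\mathbb F}_p$-algebra automorphisms of $S$. Let $E=Q_1+\dots+Q_k$ be a nonzero $G$-invariant reduced divisor, with $Q_i=V(\q_i)$ and $v_i=v_{Q_i}$. Assume that every $I_{Q_i}$ has order prime to $p$. Let $A\subset G$ be the subgroup generated by the $I_{Q_i}$.
\end{setup}

\subsection{The inertia groups commute}

\begin{theorem}\label{thm.commute}
Work in Setup~\ref{setup.group}. Suppose that $(S,(1-\varepsilon)E)$ is $F$-pure for some $0\leq\varepsilon<1/3$. Then $A$ preserves every $Q_i$, and $A$ is abelian of order prime to $p$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem.inertia}, it suffices to prove that every $\sigma\in I_{Q_1}$ preserves $Q_2$. The divisor $\sigma(Q_2)$ is a component of $E$, which we denote by $Q'=V(\q')$, where $\q'=\sigma(\q_2)$. Fix a splitting $\psi$ with $\Delta_\psi\geq(1-\varepsilon)E$.

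\begin{claim}\label{cl.step}
For all $t\geq0$, we have $\q_2\cap\q_1^{(t)}\subset\q'+\bigl(\q_2\cap\q_1^{(t+1)}\bigr)$.
\end{claim}
\begin{proof}[Proof of claim]
Let $g\in\q_2\cap\q_1^{(t)}$. Put $g'=\theta_{Q_1}(\sigma)^{-t}\sigma g$ and $u=g-g'$. Then $g'\in\q'\cap\q_1^{(t)}$, and $u\in\q_1^{(t+1)}$ by Lemma~\ref{lem.inertia}.

Let $m=\lfloor(q-1)\varepsilon\rfloor+1$, so that $m>(q-1)\varepsilon$. Since $\varepsilon<1/3$, we have $3m-1<q+1$, that is, $q-2m+1\geq m$. By the binomial theorem,
\[
g^{2m-1}=(g'+u)^{2m-1}=g'^{\,m}\alpha+u^m\beta,
\]
where $\alpha$ and $\beta$ are forms of degree $m-1$ in $g'$ and $u$. Therefore
\[
g=\psi(g^q)=\psi\bigl(g^{q-2m+1}g'^{\,m}\alpha\bigr)+\psi\bigl(g^{q-2m+1}u^m\beta\bigr).
\]
The argument of the first summand vanishes to order at least $m$ along $Q'$. So the first summand lies in $\q'$ by Lemma~\ref{lem.val}. The argument of the second has $v_2\geq m$ and $v_1\geq qt+m$. By the same lemma, the second summand has $v_2>0$ and $v_1>t$.
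\end{proof}

By induction from $t=0$, we get $\q_2\subset\q'+\q_1^{(t)}$ for all $t$. Lemma~\ref{lem.chevalley} gives $\q_2\subset\q'+\n^j$ for all $j$, and so $\q_2\subset\q'$ by Krull's intersection theorem. Both primes have height one, so they are equal.
\end{proof}

\subsection{The number of generators}
The number $k$ of components is not bounded by $\dim S$, as toric pairs show. The number of generators of $A$ is.

\begin{theorem}\label{thm.rank}
Work in Setup~\ref{setup.group}. Suppose that $(S,E)$ is $F$-pure, and put $\bb=\q_1+\dots+\q_k$. Then $A$ can be generated by $\hgt\bb$ elements.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm.commute}, $A$ is abelian of order prime to $p$ and preserves each $v_i$. It acts trivially on $S/\bb$, so it preserves every prime containing $\bb$. Localizing at a minimal prime of $\bb$ of least height, we may assume that $\bb$ is $\n$-primary. We must show that $A$, or equivalently $A^\vee=\Hom(A,\bar{\mathbb F}_p^\times)$, is generated by $d=\dim S$ elements.

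For $a\in\Q^k$, write $|a|=\sum a_i$. Let $\leq$ be the componentwise partial order on $\Q^k$. Let $\preceq$ be the total order that compares $|a|$ first and breaks ties lexicographically. It refines $\leq$, it is invariant under translation and positive scaling, and each element of $\N^k$ has finitely many predecessors in $\N^k$. For $a\in\N^k$, put
\[
S_a=\bigcap_i\q_i^{(a_i)},\qquad J_a=\sum_{b\succeq a}S_b,\qquad J_a^+=\sum_{b\succ a}S_b,\qquad B_a=J_a/J_a^+ .
\]
Then $B=\bigoplus_aB_a$ is an $\N^k$-graded ring, not necessarily noetherian, and $S_a\to B_a$ is onto. By Lemma~\ref{lem.chevalley}, $\bigcap_aJ_a=0$. So each $g\neq0$ has a largest index $\nu(g)$ with $g\in J_{\nu(g)}$, and a nonzero initial form $\ini(g)\in B_{\nu(g)}$.

Fix a splitting $\psi$ with $\Delta_\psi\geq E$. Lemma~\ref{lem.val} gives
\begin{equation}\label{eq.psi}
\psi(S_b)\subset S_{\lceil b/q\rceil},\qquad\text{and hence}\qquad\psi\bigl(J^+_{qa}\bigr)\subset J^+_a .
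\end{equation}

\begin{claim}\label{cl.reduced}
The ring $B$ is reduced. If $0\neq g\in S_a$, then $\nu(g)\geq a$ componentwise.
\end{claim}
\begin{proof}[Proof of claim]
If $g\in S_a$ and $g^q\in J^+_{qa}$, then $g=\psi(g^q)\in J_a^+$. Thus $B$ has no nonzero homogeneous nilpotents, and so it is reduced.

For the second statement, put $b=\nu(g)$ and write $g=g_0+g_1$ with $g_0\in S_b$ and $g_1\in J_b^+$. Replacing $\psi$ by an iterate, we may assume that $q>|b|$. We have
\[
g_0=\psi\bigl(g_0^{q-1}g\bigr)-\psi\bigl(g_0^{q-1}g_1\bigr).
\]
By \eqref{eq.psi}, the last term lies in $J_b^+$, and the other one lies in $S_{b'}$ with $b'=b+\lceil(a-b)/q\rceil$. Here $b'\geq b$ because $q>|b|$. If $a_i>b_i$ for some $i$, then $b'\succ b$. This gives $g\in J_b^+$, which is absurd.
\end{proof}

By Lemma~\ref{lem.inertia}, an element $\sigma\in I_{Q_i}$ acts on $B_a$ as the scalar $\theta_{Q_i}(\sigma)^{a_i}$. Hence $A$ acts on each nonzero $B_a$ through a single character $\chi_a$. By averaging over $A$, every nonzero element of $B_a$ is the initial form of an eigenvector in $S_a$.

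As $A$ acts faithfully on the domain $S$, Kummer theory provides a nonzero eigenvector $x_\chi\in S$ for every $\chi\in A^\vee$. Put $x=\prod_\chi x_\chi$. Since $B$ is reduced, it has a minimal prime $\mathfrak P$ that does not contain $\ini(x)$. The set $\Gamma=\{a\mid B_a\not\subset\mathfrak P\}$ is a submonoid of $\N^k$, and $a\mapsto\chi_a$ is multiplicative on it. Let $\Lambda\subset\Z^k$ be the group generated by $\Gamma$. The next two claims finish the proof.

\begin{claim}
The induced homomorphism $\Lambda\to A^\vee$ is surjective.
\end{claim}
\begin{proof}[Proof of claim]
Call $g\neq0$ \emph{admissible} if it is an eigenvector, $g\in S_{\nu(g)}$, and $\ini(g)\notin\mathfrak P$. The admissible elements form a multiplicative set containing $1$, on which $\nu$ is additive. Fix $\chi$, and for admissible $g$ put
\[
\delta(g)=\nu(gx_\chi)-\nu(g).
\]
By Claim~\ref{cl.reduced}, $\delta(g)\in\N^k$. Since $x_\chi$ divides $x$ and $\ini(g)\ini(x)\neq0$, we have $\nu(gx_\chi)\preceq\nu(gx)=\nu(g)+\nu(x)$. So $\delta$ takes finitely many values, and we may choose $g$ with $\delta(g)$ maximal for $\preceq$.

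Suppose that $\ini(gx_\chi)\in\mathfrak P$. The localization $B_{\mathfrak P}$ is a field, so the annihilator of $\ini(gx_\chi)$ is not contained in $\mathfrak P$. This annihilator is homogeneous, so it contains $\ini(g')$ for some admissible $g'$. Then $\nu(g'gx_\chi)\succ\nu(g')+\nu(gx_\chi)$, that is, $\delta(g'g)\succ\delta(g)$. This contradicts the choice of $g$.

Thus $\nu(g)$ and $\nu(gx_\chi)$ both lie in $\Gamma$. The eigenvectors $g$ and $gx_\chi$ have the same characters as their initial forms, so $\delta(g)\in\Lambda$ maps to $\chi$.
\end{proof}

\begin{claim}
The rank of $\Lambda$ is at most $d$.
\end{claim}
\begin{proof}[Proof of claim]
Since $\bb^N\subset\sum_{|b|\geq N}S_b$, we have
\[
\#\{a\in\Gamma\mid|a|<N\}\leq\sum_{|a|<N}\ell(B_a)\leq\ell(S/\bb^N)=O(N^d).
\]
If $\Lambda$ has rank $r$, then $\Gamma$ contains $r$ linearly independent elements. So the left-hand side grows at least like a positive multiple of $N^r$.
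\end{proof}
This proves the theorem.
\end{proof}

\section{Tame fundamental groups: Positive characteristic}\label{sec.positive}

\subsection{Main theorem}\label{sec.main}
Work in Setup~\ref{setup}. Let $f\colon Y=\Spec S\to X$ be a Galois cover in $\Rev$ with group $G$, and put $E=f^{-1}(D)_{\mathrm{red}}$. Let $A_Y\subset G$ be the normal subgroup generated by the inertia groups of the components of $E$. By tameness, a quotient $Y/H$ is \'etale over the generic points of $D$ if and only if $H\supset A_Y$. Hence
\begin{equation}\label{eq.limit}
I^D(X^\circ)=\varprojlim_YA_Y ,
\end{equation}
and the transition maps are surjective. This holds in every characteristic.

Now let $p>0$. As $R$ is strictly local, it contains $\bar{\mathbb F}_p$, and $S$ is local. By tameness, the inertia groups have order prime to $p$. So $(S,G,E)$ is as in Setup~\ref{setup.group}.

\begin{proof}[Proof of Theorem D]
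By Proposition~\ref{prop.lift}, the pair $(S,(1-\varepsilon)E)$ is $F$-pure for $\varepsilon=n(1-c)<1/3$. Apply Theorem~\ref{thm.commute}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{prop.lift} with $c=1$, the pair $(S,E)$ is $F$-pure. By Theorem~\ref{thm.commute}, $A_Y$ is abelian of order prime to $p$ and preserves each component of $E$.

Let $\bb$ be the sum of the ideals of these components, and let $\mathfrak s$ be the splitting prime of $(R,D)$. Every $\phi$ with $\Delta_\phi\geq D$ extends to a map $\psi$ with $\Delta_\psi\geq E$, and $\psi$ preserves $\bb$ by Lemma~\ref{lem.val}. So the proper ideal $\bb\cap R$ is preserved by all such $\phi$, and hence $\bb\cap R\subset\mathfrak s$. By lying over, some prime of $S$ containing $\bb$ contracts to $\mathfrak s$. Therefore
\begin{equation}\label{eq.height}
\hgt\bb\leq\hgt\mathfrak s=h .
\end{equation}
By Theorem~\ref{thm.rank}, $A_Y$ is generated by $h$ elements. By \eqref{eq.limit}, $I^D(X^\circ)$ is then a quotient of $(\Zp)^h$.

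Put $Y'=Y/A_Y$. Then (1) holds by construction, and (2) is Kummer theory. For (3), note that $A_Y$ acts transitively on the prime divisors over a given prime divisor of $Y'$, while it preserves each component of $E$.
\end{proof}

Taking cones gives a projective version.

\begin{corollary}
Let $V$ be a normal projective variety over an algebraically closed field of characteristic $p>0$, Frobenius split compatibly with a reduced divisor $D$. Let $f\colon W\to V$ be a normal Galois cover that is \'etale over $V_{\mathrm{reg}}\smallsetminus D$ and tamely ramified over $D$. Then the inertia groups along $D$ generate an abelian group.
\end{corollary}
\begin{proof}
As in Proposition~\ref{prop.lift}, the splitting extends to a splitting of $W$ compatible with $f^{-1}(D)_{\mathrm{red}}$. Let $H$ be ample on $V$ and put $S=\bigoplus_{m\geq0}H^0(W,f^*H^m)$. The splitting induces one of $S$, compatible with the cone over $f^{-1}(D)_{\mathrm{red}}$. The Galois group acts faithfully on $S$. Since $f^*H$ is pulled back from $V$, the inertia group of a divisor equals that of the cone over it. Apply Theorem~\ref{thm.commute} at the vertex.
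\end{proof}

\subsection{Strongly $F$-regular ambient spaces}\label{sec.SFR}
Once the inertia subgroup is known to be abelian, Kummer theory computes it. In the next proposition we allow $p=0$; then ``prime to $p$'' is no condition and $\Z_{(p)}=\Q$.

\begin{proposition}\label{prop.kummer}
Work in Setup~\ref{setup}. Suppose that $I=I^D(X^\circ)$ is abelian and pro-prime-to-$p$, and that $\piet(X^\circ)$ is finite. Define $\rho$ and $T$ as in Theorem B. Then $I\cong(\Zp)^\rho\times T^\vee$, where $T^\vee$ is the Pontryagin dual of $T$.
\end{proposition}
\begin{proof}
The group $I$ classifies the \'etale covers of $\tilde U$ that are tame over $\tilde D$. Every Galois cover of degree prime to $p$ is tame, so $I$ is the maximal abelian pro-prime-to-$p$ quotient of $\pi_1^{\mathrm{\acute{e}t}}(\tilde U)$. For $p\nmid n$, the Kummer sequence gives
\[
0\to\mathcal O(\tilde U)^\times\otimes\Z/n\to\Hom(I,\mu_n)\to\Pic(\tilde U)[n]\to0 .
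\]
Write $\tilde X=\Spec\tilde R$. The group $\tilde R^\times$ is $n$-divisible by Hensel's lemma, and $\mathcal O(\tilde U)^\times/\tilde R^\times\cong\Z^\rho$ is the group of principal divisors supported on $\tilde D$. Passing to the limit over $n$, we obtain
\[
0\to(\Z_{(p)}/\Z)^\rho\to I^\vee\to T\to0 .
\]
This splits because the first term is divisible. Now dualize.
\end{proof}

\begin{lemma}\label{lem.finite}
Work in Setup~\ref{setup}, with $R$ strongly $F$-regular. Then the prime-to-$p$ torsion subgroup of $\Cl(X\smallsetminus D)$ is finite.
\end{lemma}
\begin{proof}
Put $d=\dim R$, and let $r_e=q^d[\Bbbk:\Bbbk^q]$ be the rank of $F^e_*R$. Let $I_e\supset\m^{[q]}$ be the ideal of elements sent into $\m$ by every $q^{-1}$-linear map. Then $\ell(R/I_e)/q^d$ tends to the $F$-signature $s=s(R)$, which is positive \cite{AL03,Tuc12}. Choose $0\neq f\in R(-D)$ and $\gamma>0$ with $\ell\bigl(R/(\m^{[q]},f)\bigr)\leq\gamma q^{d-1}$ for all $q$. Put $\delta=s/(3\gamma)$.

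\begin{claim}\label{cl.free}
Let $H$ be an effective divisor. For $e\gg0$ and every integral divisor $C$ with $0\leq C\leq H+\delta qD$, the free rank of $F^e_*R(C)$ is at least $sr_e/2$.
\end{claim}
\begin{proof}[Proof of claim]
Choose $0\neq z\in R(-H)$ and put $c=zf^{\lceil\delta q\rceil}$, so that $cR(C)\subset R$. Pair $F^e_*R\subset F^e_*R(C)$ with the maps $\phi(c\cdot-)$, for $\phi\in\Hom_R(F^e_*R,R)$, and reduce modulo $\m$. This shows that the free rank is at least $[\Bbbk:\Bbbk^q]\cdot\ell\bigl(R/(I_e:c)\bigr)$. Moreover,
\[
\ell\bigl(R/(I_e:c)\bigr)=\ell(R/I_e)-\ell\bigl(R/(I_e,c)\bigr)\geq\ell(R/I_e)-\lceil\delta q\rceil\gamma q^{d-1}-\ell\bigl(R/(\m^{[q]},z)\bigr),
\]
and the right-hand side is $\bigl(\tfrac23s+o(1)\bigr)q^d$.
\end{proof}

Every prime-to-$p$ torsion class in $\Cl(X\smallsetminus D)$ is represented by a divisor $L\leq0$ on $X$ with $nL\sim nM$. Here $p\nmid n$, and $M$ is a $\Q$-divisor supported on $D$, with coefficients in $[0,1)\cap\frac1n\Z$. Cover the unit cube of coefficients by finitely many cubes of side at most $\delta$. It suffices to show that at most $2/s$ classes have their divisor $M$ in a given small cube.

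Take $N$ such classes, with data $(L_j,M_j)$ and a common $n$. Let $M_0$ be the upper corner of the cube, so that $0\leq M_0-M_j\leq\delta D$. Let $q\equiv1\pmod n$ be large and put $C=\lceil(q-1)M_0\rceil$. Then
\[
C-qL_j\sim C-(q-1)M_j-L_j ,
\]
and the right-hand side lies between $0$ and $D-L_j+\delta qD$. By Claim~\ref{cl.free}, $F^e_*R(C-qL_j)$ has free rank at least $sr_e/2$. Twisting by $R(L_j)$ and taking reflexive hulls, we see that $R(L_j)$ is a summand of $F^e_*R(C)$ with at least this multiplicity. The $R(L_j)$ are indecomposable and pairwise nonisomorphic, and Krull--Schmidt holds over the henselian ring $R$. Comparing ranks gives $Nsr_e/2\leq r_e$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By purity of the branch locus, $\piet(X^\circ)$ is a quotient of $\pi_1^{\mathrm{\acute{e}t}}(X_{\mathrm{reg}})$. The latter is finite, of order prime to $p$ and at most $1/s(R)$, by \cite[Theorem A]{CST18}. The quasi-\'etale cover $\tilde X$ is strongly $F$-regular \cite[Theorem 2.7]{Wat91}. Since $\Pic\tilde U\subset\Cl(\tilde X\smallsetminus\tilde D)$, Lemma~\ref{lem.finite} shows that $T$ is finite, so that $T^\vee\cong T$. Conclude by Theorem A and Proposition~\ref{prop.kummer}.
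\end{proof}

\begin{corollary}\label{cor.prime}
Work in Setup~\ref{setup}, with $D=P$ prime and $(X,P)$ purely $F$-regular. If $P$ is torsion in $\Cl X$, of any order, then $I^P(X^\circ)\cong\Zp$. Otherwise $I^P(X^\circ)$ is finite cyclic, and $\pi_1^{\mathrm{t},P}(X^\circ)$ is finite.
\end{corollary}
\begin{proof}
The ring $R$ is strongly $F$-regular \cite[\S2.1]{CS23} and $h=1$. So the inertia subgroup is a quotient of $\Zp$, and $\tilde D$ is prime by \eqref{eq.height}. Hence $\rho=1$ if $\tilde D$ is torsion, and $\rho=0$ otherwise. Pullbacks and norms show that $\tilde D$ is torsion if and only if $P$ is. If $\rho=1$, then $T$ is trivial, since $\Zp\times T$ is a quotient of $\Zp$.
\end{proof}

\begin{corollary}\label{cor.regular}
Work in Setup~\ref{setup}, with $R$ regular of characteristic $p>0$. Write $D=\Div(f_1\cdots f_r)$ with the $f_i$ prime, and suppose that $R/(f_1\cdots f_r)$ is $F$-pure. Then $\pit(X^\circ)\cong(\Zp)^r$, and every connected cover in $\Rev$ is dominated by $R[f_1^{1/n},\dots,f_r^{1/n}]$ for some $n$ prime to $p$.
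\end{corollary}
\begin{proof}
The pair $(X,D)$ is $F$-pure by Fedder's criterion \cite{Fed83}. We have $s(R)=1$, $\Pic U=0$ and $\rho=r$. The proof of Proposition~\ref{prop.kummer} shows that the characters of $\pit(X^\circ)$ come from roots of the $f_i$.
\end{proof}

\subsection{Some examples}
In these examples $\Bbbk$ is algebraically closed and $p>3$.

\begin{example}[The cusp]\label{ex.cusp}
Let $R=\Bbbk[[x,y]]$ and $D=\Div f$ with $f=4x^3+27y^2$. The splitting field of $t^3+xt+y$ is a tame cover with group $S_3$, and its inertia groups are generated by the three transpositions \cite[\S3.3]{CS23}. Suppose that $p\equiv1\pmod6$. Then $(xy)^{p-1}$ occurs in $f^{5(p-1)/6}$, so $(X,\frac56D)$ is $F$-pure. Thus the strict inequality in Theorem D is needed for $n=2$. By Proposition~\ref{prop.lift}, the bound $\varepsilon<1/3$ in Theorem~\ref{thm.commute} is sharp too.
\end{example}

\begin{example}[Three planes]\label{ex.planes}
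Let $R=\Bbbk[[x,y,z,w]]/(xy-zw)$ and $X^\circ=X\smallsetminus\{\m\}$. Let $D=P_0+P_1+P_\infty$ be the sum of three fibers of $x/z\colon X^\circ\to\PP^1$. Then $X^\circ$ and $D\cap X^\circ$ are regular, and each $(X,P_i)$ is purely $F$-regular \cite[\S2.1]{CS23}. Pull back an $S_3$-cover of $\PP^1$ branched over $0,1,\infty$. The pullback is connected, because $\Bbbk(x/z)$ is algebraically closed in the residue field $\Bbbk(x/z,x/w)$ of the $\m$-adic valuation, and hence in $K$. Its inertia groups generate $S_3$. So the hypothesis of Theorem A cannot be checked in codimension two, nor one component at a time.
\end{example}

\begin{example}[Segre cones]
At the end of \cite[\S4]{CS23} it is asked whether Abhyankar's lemma holds for certain reducible divisors on the cones over $\PP^1\times\PP^1$ and $\PP^1\times\PP^2$. It does. Let $R$ be the completed cone over $\PP^a\times\PP^b$, and let $D$ be a sum of $r$ torus-invariant prime divisors. The pair is $F$-pure, $X_{\mathrm{reg}}$ is simply connected \cite[\S4]{CS23}, and each component of $D$ generates $\Cl R\cong\Z$. By Theorem B, $\pit(X^\circ)\cong(\Zp)^{r-1}$, and all tame covers come from roots of units on $X\smallsetminus D$.
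\end{example}

\begin{example}[Whitney's umbrella]
The hypersurface $f=x^2-y^2z$ is $F$-pure and not normal. By Corollary~\ref{cor.regular}, all connected covers of $\Bbbk[[x,y,z]]$ that are tame with respect to $\Div f$ are cyclic. This is consistent with the dihedral cover in \cite[\S3.3]{CS23}, which also ramifies along $z=0$.
\end{example}

\begin{question}
Does Theorem D hold for every $c>5/6$, with no bound on the ramification indices?
\end{question}

\section{Tame fundamental groups: Characteristic zero}\label{sec.zero}

We prove Theorem C directly on a DLT model, since it is not known to us that log canonical pairs have $F$-pure reductions.

Recall that the log canonical (LC) centers of a DLT pair $(Y',\Delta')$ are the components of the intersections of components of $\lfloor\Delta'\rfloor$. They are normal, and the pair has simple normal crossings at their generic points. Each center $W$ carries a canonical different $\Delta_W$ such that $(W,\Delta_W)$ is DLT \cite[Theorems 4.16 and 4.19]{Kol13}. We use the following part of Koll\'ar's theorem on $\PP^1$-links.

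\begin{theorem}[{\cite[Definition 9 and Theorem 10]{Kol11}}]\label{thm.links}
Let $\mu\colon Y'\to Y$ be a projective birational morphism of normal varieties and let $y\in Y$. Let $(Y',\Delta')$ be DLT with $K_{Y'}+\Delta'\sim_{\Q,\mu}0$. Call an LC center \emph{minimal} if it is minimal among those whose image contains $y$. Then any two minimal centers are joined by a chain of minimal centers whose consecutive members $C_1,C_2$ have the following property. There is a subvariety $W$, either an LC center or $Y'$ itself, such that $\mu(W)=\mu(C_1)=\mu(C_2)$ and $(W,\Delta_W)$ is PLT with $\lfloor\Delta_W\rfloor=C_1+C_2$.
\end{theorem}

The next lemma is the last step of Koll\'ar's proof, carried out equivariantly.

\begin{lemma}\label{lem.link}
Let $W,C_1,C_2$ be as in Theorem~\ref{thm.links}. Let $\sigma$ be an automorphism of finite order of $(W,\Delta_W)$ over $\mu(W)$. If $\sigma$ is the identity on $C_1$, then it preserves $C_2$ and is the identity on it.
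\end{lemma}
\begin{proof}
Clearly $\sigma$ preserves $C_2$. Pull back a small $\Q$-factorialization of $W/\langle\sigma\rangle$, so that all $\sigma$-invariant divisors become $\Q$-Cartier. The pair $(W,\Delta_W-C_1-C_2)$ is KLT. Over $\mu(W)$, its log canonical divisor is $\Q$-linearly equivalent to $-(C_1+C_2)$, which is not pseudo-effective because the $C_i$ dominate $\mu(W)$. By \cite[Corollary 1.3.3]{BCHM10}, applied to the quotient, an equivariant minimal model program ends with an equivariant Mori fiber space $W^*\to W_0$.

Every step is crepant for $(W,\Delta_W)$. So the pair stays PLT, and $C_1$ and $C_2$ stay disjoint. Neither is contracted. Indeed, if $C_1$ were contracted, it would be negative on the extremal ray. Then $C_2$ would be positive on that ray and would meet $C_1$.

On $W^*$ the divisor $C_1+C_2$ is ample over $W_0$. Hence one of the two is ample over $W_0$, and the other, being disjoint from it, is finite over $W_0$. It follows that the general fiber is a curve and that both $C_i$ dominate $W_0$. As $K_{W^*}+\Delta_{W^*}$ has degree zero on this curve, the curve is $\PP^1$ and meets each $C_i$ once. Thus $C_1\to W_0\leftarrow C_2$ are equivariant birational maps, and the lemma follows.
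\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\Spec S\to X$ be a Galois cover in $\Rev$ with group $G$, and let $A\subset G$ be generated by the inertia groups along $D$. Replace $V$ by an affine \'etale neighborhood of $x$. We may then assume that $D$ is a divisor on $V$, and that the cover comes from a normal $G$-cover $f\colon Y\to V$ with a single point $y$ over $x$, branched in codimension one only over $D$. We may also assume that the prime divisors of $S$ over $D$ correspond bijectively to those of $Y$.

Write $K_Y+\Delta_Y=f^*(K_V+\Delta)$. Then $\Delta_Y$ is effective and $G$-invariant, the pair $(Y,\Delta_Y)$ is log canonical, and $f^{-1}(D)_{\mathrm{red}}\leq\lfloor\Delta_Y\rfloor$. Let $\mu\colon(Y',\Delta')\to(Y,\Delta_Y)$ be a $G$-equivariant DLT modification. It is constructed as in \cite[Theorem 1.34]{Kol13}, using an equivariant log resolution and the equivariant minimal model program.

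Say that $\sigma\in G$ is \emph{inert} at a minimal center $C$ if it is the identity on $C$ and preserves each component of $\lfloor\Delta'\rfloor$ containing $C$.

\begin{claim}
Every $\sigma\in A$ is inert at every minimal center.
\end{claim}
\begin{proof}[Proof of claim]
The elements inert at a given center form a group. So we may assume that $\sigma$ is the identity on the strict transform $Q$ of a prime divisor over $D$. Choose a minimal center $C\subset Q$. Any other component $Q'\supset C$ of $\lfloor\Delta'\rfloor$ meets $Q$ along a center of codimension two. This center is fixed by $\sigma$ and lies on no third component, so $\sigma$ preserves $Q'$. Hence $\sigma$ is inert at $C$.

Now let $W,C_1,C_2$ be as in Theorem~\ref{thm.links}, and suppose that $\sigma$ is inert at $C_1$. Near the generic point of $C_1$, the variety $W$ is an intersection of components through $C_1$. So $\sigma$ preserves $W$ and each component containing $W$. It acts trivially on $\mu(W)=\mu(C_1)$. By Lemma~\ref{lem.link}, it is the identity on $C_2$. Exactly one component contains $C_2$ and not $W$, so this component is preserved as well. Thus $\sigma$ is inert at $C_2$, and Theorem~\ref{thm.links} proves the claim.
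\end{proof}

Every prime divisor over $D$ has a strict transform that contains a minimal center, so it is preserved by $A$. Fix a minimal center $C$, of codimension $c$ in $Y'$. The finite group $A$ acts faithfully and $\mathbb C(C)$-linearly on the conormal space of $C$ at its generic point. The $c$ components through $C$ decompose this space into $A$-stable lines. So $A$ is abelian and is generated by $c$ elements. Since $f(\mu(C))$ is an LC center of $(V,\Delta)$ through $x$, we have $c\leq h$. The conclusions of Theorem A now follow from \eqref{eq.limit}, exactly as in Section~\ref{sec.main}.

Suppose finally that $V$ is of KLT type at $x$. Then $\piet(X^\circ)$ is finite by \cite{Bra21}. The cover $\tilde X$ is again of KLT type, so it has rational singularities, and its class group is finitely generated \cite[Theorem 6.1]{BF84}. Hence $T$ is finite, and Proposition~\ref{prop.kummer} applies.
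\end{proof}

\end{document}
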